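\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\p}{\partial}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}

\begin{document}

\title[Weak solutions of the constant scalar curvature equation]
{Regularity of weak constant scalar curvature K\"ahler metrics by linear theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of a theorem of He and Zeng: an $L^\infty$ K\"ahler metric which has constant scalar curvature in the weak sense is smooth, with estimates independent of its lower bound. We use only classical linear elliptic theory. The method of continuity shows directly that the volume ratio is in $W^{2,2}$. The H\"older continuity of the metric is then obtained by lowering, from one scale to the next, a constant Hermitian matrix which bounds the metric from above. This replaces the theorems of Krylov--Safonov, Evans--Krylov and Caffarelli, on which the original proof depends.
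\end{abstract}
\maketitle

\section{Introduction}

Fix a compact K\"ahler manifold $(M,\omega)$ of complex dimension $n$. A central part of Calabi's program \cite{Calabi} is to find a metric $\omega_\phi=\omega+\ddb\phi$ of constant scalar curvature (CSCK) in the class $[\omega]$. Such metrics are the critical points of Mabuchi's $K$-energy \cite{Mabuchi}. The $K$-energy is also defined when $\omega_\phi$ has only bounded coefficients, and X.~X.~Chen conjectured that its minimizers in this larger class are smooth (see \cite[Conjecture 1.1]{HZ}). This led He and Zeng \cite{HZ} to study weak solutions of the CSCK equation.

We call $\omega_\phi$ an \emph{$L^\infty$ K\"ahler metric} if $\phi$ is bounded, the current $\omega_\phi$ has bounded measurable coefficients, and
\begin{equation}\label{bounds}
\epsilon\omega\leq\omega_\phi\leq\Lambda\omega
\end{equation}
almost everywhere, for some constants $0<\epsilon<\Lambda$. Let $\underline R$ be the average scalar curvature of $\omega$, and put
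\[
\Delta_\phi v=\tr_{\omega_\phi}(\ddb v),\qquad
V=\log\frac{\omega_\phi^n}{\omega^n},\qquad
f=\tr_{\omega_\phi}\Ric(\omega)-\underline R .
\]
For smooth $\phi$, the equation $R_\phi=\underline R$ reads $\Delta_\phi V=f$. For an $L^\infty$ K\"ahler metric the functions $V$ and $f$ are bounded, and $\omega_\phi$ is called a \emph{weak solution} of $R_\phi=\underline R$ if
\begin{equation}\label{weak}
\int_M V\,\Delta_\phi\psi\;\omega_\phi^n=\int_M f\psi\;\omega_\phi^n
\qquad\text{for all }\psi\in C^\infty(M).
\end{equation}
Our purpose is to give a simpler proof of the main result of \cite{HZ}.

\begin{thm}[He--Zeng]\label{main}
Suppose that an $L^\infty$ K\"ahler metric $\omega_\phi$ satisfies \eqref{bounds} and is a weak solution of $R_\phi=\underline R$. Then it is smooth, and
\[
c_1\omega\leq\omega_\phi\leq\Lambda\omega,\qquad
\|\omega_\phi\|_{C^k}\leq C_k\quad(k\geq0).
\]
On the fixed background $(M,\omega)$, the constant $c_1>0$ depends only on $\Lambda$, and $C_k$ only on $\Lambda$ and $k$. Neither depends on $\epsilon$.
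\end{thm}

He and Zeng deduce Chen's conjecture for minimizers which satisfy \eqref{bounds}. Chen and Cheng \cite{CC} later proved, by much deeper methods, that every finite energy minimizer is smooth.

The proof of Theorem \ref{main} in \cite{HZ} has a linear part and a nonlinear part. In the linear part, $\phi$ is regularized by the heat kernel and the Poisson equation is solved for the regularized metrics. The solutions are bounded in $W^{2,2}$ with the help of a uniform Poincar\'e inequality, and a limit is extracted. Duality then identifies $V$ with a $W^{1,2}$ solution, which is H\"older continuous. In the nonlinear part, the H\"older continuity of $\omega_\phi$ is quoted from Y.~Wang \cite{Wang}. His theorem is an application of Caffarelli's perturbation theory for viscosity solutions \cite{Caffarelli}, and so it rests on the theorems of Evans--Krylov \cite{Evans,Krylov} and Krylov--Safonov.

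We shorten the first part and avoid the theory behind the second. In Section \ref{s2} we observe that the basic identity $\|\Delta_\phi v\|_{L^2}=\|\p\bar\p v\|_{L^2}$ holds for the rough metric itself. The method of continuity then gives $V\in W^{2,2}$ in a few lines, with no approximate solutions and no compactness argument.

In Section \ref{s3} we prove the H\"older continuity of the metric directly. Let $U$ be the matrix of $\omega_\phi$ in a chart, and suppose that $U\leq A$ on a ball $B_{5r}$ for a constant matrix $A$. Up to a small error $A-U$ is a nonnegative supersolution, so the weak Harnack inequality gives the better bound
\[
U\leq A-\theta(A-\overline U)+Cr^\alpha I\quad\text{on }B_r,
\]
where $\overline U$ is the average of $U$ over $B_r$. Now $\tr(A-U)$ is comparable to $\log\det A-\log\det U$, which is nearly constant. Hence each such step closes a fixed fraction of the gap between $A$ and $U$, and $U$ is H\"older continuous. Section \ref{s4} completes the proof. The only estimates we quote are those of the De Giorgi--Nash--Moser and Schauder theories, and the standard ones for the smooth Laplacian $\Delta_\omega$.

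Several ideas come from earlier work. The $L^2$ identity (for smooth metrics), the use of duality, and the maximum principle in Section \ref{s4} are those of \cite{HZ}. Applying a weak Harnack inequality to second derivatives is the idea of Evans and Krylov; see Caffarelli--Silvestre \cite{CS} for a short account. Its divergence form version for the complex Monge--Amp\`ere equation appears in Siu \cite{Siu} and B\l ocki \cite{Blocki}, and the use of mean values in place of second derivatives goes back to Bedford--Taylor \cite{BT}. The closest precedent for Section \ref{s3} is the work of C.~Li, J.~Li and X.~Zhang \cite{LLZ}. They prove a Liouville theorem for smooth solutions of $\det U=1$ by finding a constant matrix $A\geq U$ with $\det A=1$. Our iteration is a local and quantitative counterpart of their argument, and it applies to rough solutions.

\section{Weak solutions and $W^{2,2}$ regularity}\label{s2}

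In this section we show that the volume ratio of a weak solution is in $W^{2,2}$. Functions are real valued, and we normalize $\int_M\phi\,\omega^n=0$. Since $-n\leq\Delta_\omega\phi\leq n\Lambda$, the theory of the smooth operator $\Delta_\omega$ gives
\begin{equation}\label{C0}
\phi\in C^1\cap W^{2,2},\qquad \sup_M|\phi|\leq C(M,\omega,\Lambda).
\end{equation}

\begin{lem}\label{parts}
Let $\omega_\phi$ be an $L^\infty$ K\"ahler metric. For $v\in W^{2,2}(M)$ and $w\in W^{1,2}(M)$,
\begin{align}
\int_M w\,\Delta_\phi v\;\omega_\phi^n&=-\int_M\operatorname{Re}\langle\p w,\p v\rangle_\phi\;\omega_\phi^n,\label{I1}\\
\int_M(\Delta_\phi v)^2\,\omega_\phi^n&=\int_M|\p\bar\p v|_\phi^2\;\omega_\phi^n.\label{I2}
\end{align}
\end{lem}

\begin{proof}
By density we may take $v$ and $w$ smooth. In a chart, the mollifications of $\omega_\phi$ are closed, uniformly bounded, and converge almost everywhere. Hence every power of $\omega_\phi$ is a closed current. Pairing $\omega_\phi^{n-1}$ with the exact form $d(w\sqrt{-1}\,\bar\p v)$ gives \eqref{I1}. For $n\geq2$, pairing $\omega_\phi^{n-2}$ with the exact form $(\ddb v)^2$ gives \eqref{I2}, because
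\[
n(n-1)(\ddb v)^2\wedge\omega_\phi^{n-2}=\big((\Delta_\phi v)^2-|\p\bar\p v|^2_\phi\big)\,\omega_\phi^n .
\]
For $n=1$ the two integrands in \eqref{I2} are equal.
\end{proof}

\begin{prop}\label{W22}
If $\omega_\phi$ is a weak solution, then $V\in W^{2,2}(M)$ and $\Delta_\phi V=f$ almost everywhere.
\end{prop}

\begin{proof}
The metrics $\omega_{t\phi}$, $0\leq t\leq1$, are uniformly equivalent to $\omega$. So the operators $P_t=1-\Delta_{t\phi}:W^{2,2}\to L^2$ are norm continuous in $t$, and $P_0$ is an isomorphism. By Lemma \ref{parts},
\[
\int_M(P_tv)^2\,\omega_{t\phi}^n
=\int_M\big(v^2+2|\p v|_{t\phi}^2+|\p\bar\p v|_{t\phi}^2\big)\,\omega_{t\phi}^n
\geq c\int_M(P_0v)^2\,\omega^n .
\]
Thus $\|v\|_{W^{2,2}}\leq C\|P_tv\|_{L^2}$ with $C$ independent of $t$. If $P_s$ is invertible, then so is $P_t$ whenever $\|P_t-P_s\|<1/C$. After finitely many such steps we find that $P_1$ is invertible.

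Take $w\in W^{2,2}$ with $P_1w=V-f$. By density \eqref{weak} holds for all $\psi\in W^{2,2}$. Together with the symmetry of \eqref{I1}, this gives
\[
\int_M V\,P_1\psi\;\omega_\phi^n=\int_M(V-f)\,\psi\;\omega_\phi^n=\int_M w\,P_1\psi\;\omega_\phi^n .
\]
Since $P_1$ is onto, $V=w$. The equation $P_1V=V-f$ says that $\Delta_\phi V=f$.
\end{proof}

\section{Local regularity of the metric}\label{s3}

In this section we prove that a weak solution $\omega_\phi$ is H\"older continuous. Fix finitely many charts, each defined on a neighborhood of the closure of the ball $B(4)\subset\mathbb C^n$, such that the balls $B(1)$ cover $M$ and $\omega=\ddb h$ in each chart. Put
\[
u=h+\phi,\qquad U=(u_{i\bar j}),\qquad F=\log\det U=V+\log\det(h_{i\bar j}).
\]
By \eqref{bounds} and Proposition \ref{W22}, there is $\lambda\in(0,1)$, determined by $\epsilon$, $\Lambda$ and the charts, such that
\begin{equation}\label{local}
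\lambda I\leq U\leq\lambda^{-1}I,\qquad F\in W^{2,2},\qquad \Delta_\phi F=-\underline R
\quad\text{on }B(4).
\end{equation}
A constant is called \emph{uniform} if it depends only on $(M,\omega)$, the charts and $\lambda$. All constants in this section are uniform. Integrals are taken with respect to Lebesgue measure, and inequalities are understood almost everywhere.

By \eqref{I1}, the operator $L=(\det U)\Delta_\phi$ acts on $W^{2,2}$ functions as a divergence form operator on $\mathbb R^{2n}$. Its coefficients are real, symmetric, bounded and measurable, with uniform ellipticity constants. We use three classical facts about such operators.
\begin{enumerate}
\item[(a)] \emph{H\"older estimate} \cite[Theorem 8.24]{GT}. There is $\alpha\in(0,1)$ such that, if $v\in W^{1,2}(B(4))$ and $Lv$ is bounded, then
\[
\|v\|_{C^\alpha(B(3))}\leq C\big(\|v\|_{L^2(B(4))}+\|Lv\|_{L^\infty(B(4))}\big).
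\]
\item[(b)] \emph{Weak Harnack inequality} \cite[Theorem 8.18]{GT}. There is $\theta\in(0,1)$ such that, if $v\in W^{1,2}(B_{4r})$, $v\geq0$ and $Lv\leq0$, then
\[
v\geq\frac{\theta}{|B_r|}\int_{B_r}v\quad\text{on the concentric ball }B_r .
\]
\item[(c)] \emph{Bound for the Green function} \cite{LSW}, \cite[Theorem 1.1]{GW}. If $n\geq2$ and $\mu\geq0$ is bounded on a ball $B$, then the solution $p\in W^{1,2}_0(B)$ of $Lp=-\mu$ satisfies
\[
0\leq p(y)\leq C\int_B|y-z|^{2-2n}\mu(z)\,dz .
\]
\end{enumerate}
From \eqref{local} and (a) we get
\begin{equation}\label{Falpha}
\|F\|_{C^\alpha(B(3))}\leq C .
\end{equation}
When $n=1$ this already shows that $U=e^F$ is H\"older continuous, so in the proofs below we assume $n\geq2$. We first control the term $\p\bar\p F$, which will appear as an error.

\begin{lem}\label{morrey}
For $y\in B(2)$ and $0<s\leq1/2$, we have
$\displaystyle\int_{B_s(y)}|\p\bar\p F|\leq Cs^{2n-2+\alpha}$.
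\end{lem}

\begin{proof}
Let $\eta$ be a cut-off function supported in $B_{2s}(y)$, equal to $1$ on $B_s(y)$, with $|\nabla^j\eta|\leq Cs^{-j}$ for $j\leq2$. Put $v=F-F(y)$. On $B_{2s}(y)$ we have $|v|\leq Cs^\alpha$ and $|Lv|\leq C$. Testing the equation against $\eta^2v$ gives the Caccioppoli inequality $\|\eta\nabla v\|_{L^2}\leq Cs^{n-1+\alpha}$. Now apply \eqref{I2} to $\eta^2v$:
\begin{align*}
\|\p\bar\p F\|_{L^2(B_s(y))}&\leq C\|\Delta_\phi(\eta^2v)\|_{L^2}\\
&\leq C\big(s^n+s^{-1}\|\eta\nabla v\|_{L^2}+s^{-2}\|v\|_{L^2(B_{2s}(y))}\big)\leq Cs^{n-2+\alpha}.
\end{align*}
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

The nonlinearity enters through the concavity of $\log\det$. For positive definite Hermitian matrices $P$ and $Q$,
\begin{equation}\label{concave}
\tr\big(Q^{-1}(Q-P)\big)\leq\log\det Q-\log\det P\leq\tr\big(P^{-1}(Q-P)\big).
\end{equation}

\begin{lem}\label{step}
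Let $x\in B(1)$ and $0<r\leq1/10$. Suppose that $U\leq A$ on $B_{5r}(x)$ for a constant Hermitian matrix $A$, and let $\overline U$ be the average of $U$ over $B_r(x)$. Then
\begin{equation}\label{improve}
U\leq A-\theta(A-\overline U)+Cr^\alpha I\quad\text{on }B_r(x),
\end{equation}
where $C$ does not depend on $A$.
\end{lem}

\begin{proof}
Fix a unit vector $\xi\in\mathbb C^n$, and write $A_{\xi\bar\xi}=A_{i\bar j}\xi^i\bar\xi^j$. Formally we want to apply (b) to $A_{\xi\bar\xi}-u_{\xi\bar\xi}$. This function is not known to be in $W^{1,2}$, so we replace the derivative by a mean value. For $0<\delta<r$ put
\[
Tv(z)=\frac1{2\pi\delta^2}\int_0^{2\pi}\big(v(z+\delta e^{\sqrt{-1}t}\xi)-v(z)\big)\,dt .
\]
By Jensen's formula,
\begin{equation}\label{jensen}
Tv(z)=\int_{|\tau|<1}v_{\xi\bar\xi}(z+\delta\tau\xi)\,d\kappa(\tau),
\end{equation}
where $\kappa$ is the probability measure on the unit disc with density $\frac2\pi\log\frac1{|\tau|}$. This holds for smooth $v$, and hence almost everywhere for $v\in W^{2,2}$.

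Let $H=A_{\xi\bar\xi}-Tu\in W^{2,2}(B_{4r}(x))$. By \eqref{jensen}, $H\geq0$. Apply \eqref{concave} with $P=U(z)$ and $Q=U(z+\delta e^{\sqrt{-1}t}\xi)$, and average over $t$. This gives $TF\leq\Delta_\phi Tu$, so that
\[
LH\leq\mu:=(\det U)\,|TF| .
\]
For fixed $\delta$ the function $\mu$ is bounded. Let $p\in W^{1,2}_0(B_{4r}(x))$ solve $Lp=-\mu$. For $y\in B_r(x)$ and $s\leq5r$, formula \eqref{jensen} and Lemma \ref{morrey} give $\int_{B_s(y)}\mu\leq Cs^{2n-2+\alpha}$, with $C$ independent of $\delta$. Using (c) and summing over dyadic annuli around $y$, we get
\[
0\leq p(y)\leq C\sum_{j\geq0}(2^{-j}r)^\alpha\leq Cr^\alpha
\qquad\text{for } y\in B_r(x).
\]
Since $p\geq0$ on $B_{4r}(x)$, the function $H+p$ is a nonnegative supersolution there. By (b),
\[
H+Cr^\alpha\geq H+p\geq\frac{\theta}{|B_r|}\int_{B_r(x)}H\quad\text{on }B_r(x).
\]
As $\delta\to0$, \eqref{jensen} shows that $Tu\to u_{\xi\bar\xi}$ in $L^1(B_r(x))$. We obtain \eqref{improve} in the direction $\xi$. A countable dense set of directions gives the matrix inequality.
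\end{proof}

\begin{prop}\label{holder}
There is a uniform $\beta\in(0,1)$ such that $\|U\|_{C^\beta(B(1))}\leq C$.
\end{prop}

\begin{proof}
Fix $x\in B(1)$. Let $r_k=5^{-k}/2$ and $D_k=B_{r_k}(x)$, and let $\overline U_k$ be the average of $U$ over $D_k$. Starting from $A_0=\lambda^{-1}I$, Lemma \ref{step} produces constant matrices with $U\leq A_k$ on $D_k$, namely
\begin{equation}\label{recursion}
A_{k+1}=A_k-\theta(A_k-\overline U_{k+1})+Cr_k^\alpha I .
\end{equation}
Since $\overline U_{k+1}\leq A_k$ and $\sum r_k^\alpha<\infty$, we have $A_k\leq KI$ for a uniform $K\geq1$. We measure the gap by
\[
e_k=\esssup_{D_k}\,\tr(A_k-U).
\]
For almost all $y,z\in D_k$, \eqref{concave} and \eqref{Falpha} give
\begin{align*}
K^{-1}\tr\big(A_k-U(y)\big)&\leq\log\det A_k-F(y)\\
&\leq\log\det A_k-F(z)+Cr_k^\alpha
\leq\lambda^{-1}\tr\big(A_k-U(z)\big)+Cr_k^\alpha .
\end{align*}
Taking the supremum over $y\in D_k$ and the average over $z\in D_{k+1}$, we find
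\[
\tr(A_k-\overline U_{k+1})\geq\frac\lambda K\,e_k-Cr_k^\alpha .
\]
The trace of \eqref{recursion} now yields
\[
e_{k+1}\leq\Big(1-\frac{\theta\lambda}K\Big)e_k+Cr_k^\alpha .
\]
Choose $\beta\in(0,\alpha)$ with $1-\theta\lambda/K<5^{-\beta}$. By induction, $e_k\leq Cr_k^\beta$. Since $0\leq A_k-U\leq e_kI$ on $D_k$, the essential oscillation of $U$ on $D_k$ is at most $Cr_k^\beta$. This holds for every $x$ and $k$, so $U$ has a representative with the stated bound.
\end{proof}

\section{Smoothness and a priori estimate}\label{s4}

In this section we prove Theorem \ref{main}. We use the Schauder theory in the following form \cite[Theorem 9.19 and Chapter 6]{GT}. If a uniformly elliptic equation $a^{i\bar j}v_{i\bar j}=b$ has coefficients and right hand side in $C^{k,\beta}$, $k\geq0$, then every $W^{2,2}$ solution is locally in $C^{k+2,\beta}$ and satisfies the usual interior estimate.

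\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{holder}, $\Delta_\omega\phi$ is uniformly bounded in $C^\beta(M)$. So $\phi$ is uniformly bounded in $C^{2,\beta}(M)$.

Suppose that $\phi$ is bounded in $C^{k+2,\beta}(M)$. Then the equation $\Delta_\phi F=-\underline R$ has $C^{k,\beta}$ coefficients, so $F$ is locally bounded in $C^{k+2,\beta}$. Take a difference quotient of $\log\det U=F$ in a real direction $e$. The function $w=t^{-1}(u(\cdot+te)-u)$ satisfies
\[
a^{i\bar j}w_{i\bar j}=t^{-1}\big(F(\cdot+te)-F\big),
\]
where $(a^{i\bar j})$ is the average of the inverse matrices along the segment from $U$ to $U(\cdot+te)$. The coefficients and the right hand side are bounded in $C^{k,\beta}$ independently of $t$. Hence $\phi$ is bounded in $C^{k+3,\beta}(M)$. By induction $\phi$ is smooth, and
\begin{equation}\label{Ck}
\|\omega_\phi\|_{C^k}\leq C(M,\omega,\lambda,k)\qquad(k\geq0).
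\end{equation}

It remains to remove the dependence on $\epsilon$, which we do as in \cite{HZ}. Choose $a\geq1$ with $\Ric(\omega)\leq(a-1)\omega$. At a minimum point $q$ of the smooth function $V+a\phi$,
\[
0\leq\Delta_\phi(V+a\phi)=\tr_{\omega_\phi}\big(\Ric(\omega)-a\omega\big)+an-\underline R
\leq-\tr_{\omega_\phi}\omega+an-\underline R .
\]
By the arithmetic--geometric mean inequality,
\[
ne^{-V(q)/n}\leq\tr_{\omega_\phi}\omega\,(q)\leq an-\underline R .
\]
Together with \eqref{C0}, this gives
\[
V\geq V(q)-2a\sup_M|\phi|\geq-C_*\quad\text{on }M,
\]
where $C_*$ depends only on $(M,\omega)$ and $\Lambda$. The eigenvalues of $\omega_\phi$ with respect to $\omega$ are at most $\Lambda$, and their product is $e^V$. So each of them is at least $c_1=e^{-C_*}\Lambda^{1-n}$.

Therefore \eqref{local} holds with a constant $\lambda$ which depends only on $(M,\omega)$ and $\Lambda$. With this $\lambda$, \eqref{Ck} is the required estimate.
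\end{proof}

\end{document}
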